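\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
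\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Ordinarity and enumeration of \'etale covers of the generic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the $p$-ranks and the number of the $p$-solvable \'etale covers of the generic curve in characteristic $p$, when the genus is large. Nakajima and Zhang proved that abelian covers of the generic curve are ordinary, while Raynaud found non-ordinary solvable covers in every genus at least $2$. We show that all covers with a given $p$-solvable group are ordinary once the genus exceeds a bound that depends only on the largest degree of an irreducible mod $p$ representation of the group. The order of the group may be divisible by $p$, and the covers need not be Galois. We then prove an exact formula for the number of such covers, which is a version of the Frobenius--Mednykh formula with Brauer characters in place of complex characters.
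\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the \'etale fundamental group $\Pi_g$ of the geometric generic curve $X_g$ of genus $g\geq 2$ in characteristic $p$. Its maximal prime-to-$p$ quotient is that of a surface group, by Grothendieck \cite{SGA1}. Its maximal pro-$p$ quotient is free of rank $g$, by Shafarevich \cite{Sha47} and the ordinarity of $X_g$ \cite{Mil72}. It is a long-standing problem to describe the covers whose groups involve both $p$ and other primes. To do so one has to know the $p$-ranks of the covers of $X_g$, and in particular which of them are ordinary. In Section~\ref{S:ord}, we answer this for $p$-solvable covers in large genus. (Recall that solvable groups and groups of order prime to $p$ are $p$-solvable.)

\begin{theorem}[Covers are ordinary]\label{T:ord}
For every $r\geq 1$ there is an integer $g_0(r)$, independent of $p$, such that the following hold for all $g\geq g_0(r)$.
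\begin{enumerate}
\item If $\rho:\Pi_g\to\GL_d(\bar\F_p)$ is a continuous, irreducible, non-trivial representation with $p$-solvable image and $d\leq r$, then
$$\dim H^1(\Pi_g,\rho)=(g-1)d.$$
\item If $G$ is a finite $p$-solvable group whose irreducible representations over $\bar\F_p$ have dimension at most $r$, then every connected \'etale cover of $X_g$ with monodromy group $G$ is ordinary.
\item Every connected \'etale cover of $X_g$ of degree at most $r+1$ with $p$-solvable monodromy group is ordinary.
\end{enumerate}
\end{theorem}

The value of $g_0(r)$ is given in \eqref{E:g0}. The condition on the monodromy group in (3) is automatic if the degree is less than $p$ or at most $4$.

The numbers in (1) are the generalized Hasse--Witt invariants of $X_g$. For $d=1$ they were found, in every genus, by Nakajima \cite{Nak83} and Zhang \cite{Zha92}, who proved that cyclic and abelian \'etale covers of $X_g$ are ordinary. See Bouw \cite{Bou01} for ramified cyclic covers, and Ozman and Pries \cite{OP19} for cyclic covers of curves of given $p$-rank. Raynaud \cite{Ray00} showed that the statement does not extend to all groups: every curve of genus at least $2$ has a non-ordinary \'etale Galois cover with solvable group of order prime to $p$. So $g_0(r)$ cannot be bounded independently of $r$, and Theorem~\ref{T:ord} says that examples like Raynaud's require representations whose dimension grows with the genus. A cover that degenerates to an \'etale cover of a union of rational curves is ordinary for a simple reason. However, the monodromy of such a cover factors through a free group, and there are groups for which this excludes some covers in every genus. To our knowledge, Theorem~\ref{T:ord} is new even as a statement about all groups of order prime to $p$.

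In Section~\ref{S:count}, we use Theorem~\ref{T:ord} to count covers. For a compact Riemann surface $X$ of genus $g$, the formula of Frobenius and Mednykh \cite{Med78} states that
$$|\Hom(\pi_1(X),G)|=|G|\sum_\chi \left(\frac{|G|}{\chi(1)}\right)^{2g-2},$$
with $\chi$ running over the irreducible complex characters of $G$. We prove an analog in characteristic $p$. Let $\IBr(G)$ be the set of irreducible $p$-Brauer characters of $G$, and write $m=m_pm_{p'}$ for the factorization of a positive rational number into its $p$-part and its prime-to-$p$ part.

\begin{theorem}[The number of covers]\label{T:count}
Let $G$ be a finite $p$-solvable group with $\varphi(1)\leq r$ for all $\varphi\in\IBr(G)$. For every $g\geq g_0(r)$, we have
$$|\Hom(\Pi_g,G)|=|G|\sum_{\varphi\in\IBr(G)}\left(\frac{|G|}{\varphi(1)}\right)_{p}^{g-1}\left(\frac{|G|}{\varphi(1)}\right)_{p'}^{2g-2}.$$
\end{theorem}

See Theorem~\ref{T:twisted} for a more general statement. The hypothesis on $G$ passes to subgroups, so M\"obius inversion gives the number of surjections $\Pi_g\to G$, and in particular decides whether $G$ is a quotient of $\Pi_g$. Pacheco and Stevenson \cite{PS00} and Borne \cite{Bor04} reduced embedding problems with $p$-group kernel to the knowledge of generalized Hasse--Witt invariants. We combine a reduction of this kind with a count of lifts through kernels of order prime to $p$, as in work of Turaev \cite{Tur09} on surface groups, and with Fong's reduction for characters of $p$-solvable groups.

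The proof of Theorem~\ref{T:ord} has two parts. In Section~\ref{S:defect}, we measure the failure of ordinarity at an irreducible representation by an integer that we call the defect. In Section~\ref{S:comp}, we define an operation that adds a handle to a component of the moduli space of covers, and in Section~\ref{S:add} we prove that this operation strictly lowers any positive defect. The idea that adding a handle lowers an order of vanishing along the Jacobian locus is due to Codogni and Shepherd-Barron \cite{CSB14}, who applied Fay's degeneration formula \cite{Fay73} to complex Siegel modular forms. Our computation is a version of that formula for Frobenius acting on the cohomology of a local system. For symplectic representations it cannot lower a defect of $1$, and we exclude this value by a parity argument in the spirit of Mumford \cite{Mum71}.

In Sections~\ref{S:remove} and \ref{S:ord}, we prove that every component in large genus is obtained by adding handles to a component in bounded genus. Over $\C$, this belongs to the stable classification of surface symmetries by Livingston \cite{Liv85} and Dunfield and Thurston \cite[Section 6]{DT06}. When $p$ divides $|G|$, topology does not describe the components in characteristic $p$. We instead work through a chief series of $G$, and use the ordinarity already proved for a quotient of $G$ to degenerate the next layer of the cover. This is where the proof of Theorem~\ref{T:ord} needs $p$-solvability, and we do not know whether that theorem holds without it.

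\section{Notation}\label{S:not}

We fix a prime $p$ and put $k=\bar\F_p$. The letter $K$ denotes an algebraically closed field containing $k$, which we enlarge when convenient, and $G$ denotes a finite group. Curves are proper. Homomorphisms from profinite groups are continuous, and $k$ is discrete. A $p'$-group is a finite group of order prime to $p$.

\begin{definition}
For $g\geq2$, let $X_g$ be the curve given by a geometric generic point of the moduli stack $\mathcal M_g$ over $k$, which is irreducible by \cite{DM69}. Let $\Pi_g$ be its \'etale fundamental group.
\end{definition}

\begin{definition}
A nodal curve $Y$ over $K$, possibly disconnected, is \emph{ordinary} if Frobenius is bijective on $H^1(Y,\O_Y)$. This holds if and only if the normalization of $Y$ is ordinary, and if and only if the inequality $\dim_{\F_p}H^1(Y,\F_p)\leq \dim_K H^1(Y,\O_Y)$ is an equality.
\end{definition}

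\begin{definition}
A finite group is \emph{$p$-solvable} if each of its chief factors is a $p'$-group or an elementary abelian $p$-group. We write $r(G)$ for the largest dimension of a simple $k[G]$-module.
\end{definition}

If $H$ is a subquotient of $G$, then $r(H)\leq r(G)$. For quotients this is clear, and for subgroups it holds because every simple $k[H]$-module is a composition factor of $k[G]$.

By Jordan's theorem there is a least integer $J(r)$ such that every finite subgroup of $\GL_r(\C)$ has an abelian normal subgroup of index at most $J(r)$. We put
\begin{equation}\label{E:g0}
c(n)=2(2n)^{\lfloor\log_2 n\rfloor}\qquad\text{and}\qquad g_0(r)=(r+1)\big(c(J(r))+r\big).
\end{equation}
Both functions are non-decreasing. We have not tried to make them small.

\section{The defect of a representation}\label{S:defect}

In this section, we express ordinarity in terms of vector bundles, following Raynaud \cite{Ray82}, and prove a parity statement.

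\subsection{Vector bundles and Frobenius}
Let $Y\to X$ be a $G$-torsor over a $k$-scheme, and let $\rho:G\to\GL_d(k)$ be a representation. Let $V_\rho$ be the vector bundle on $X$ whose local sections are the column vectors $f$ of functions on $Y$ with $f(\sigma z)=\rho(\sigma)f(z)$ for all $\sigma\in G$. Let $\rho'$ be obtained from $\rho$ by taking $p$th roots of all matrix entries. If $F$ is the absolute Frobenius of $X$, then $F^*V_{\rho'}=V_\rho$, and raising entries to the $p$th power gives a $p$-linear map
\begin{equation}\label{E:F}
F:H^1(X,V_{\rho'})\to H^1(X,V_\rho).
\end{equation}
For the rest of this section, $X$ is a smooth connected curve of genus $g\geq 2$ over $K$.

\begin{definition}
The \emph{defect} $a(Y,\rho)$ is the dimension of the kernel of \eqref{E:F}.
\end{definition}

Global sections of $V_\rho$ are locally constant on $Y$, so $F$ is bijective on $H^0$. By Riemann--Roch, both sides of \eqref{E:F} have dimension $(g-1)d+h^0(V_\rho)$. Thus the cokernel of \eqref{E:F} also has dimension $a(Y,\rho)$.

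Let $B=F_*\O_X/\O_X$. This is a vector bundle of rank $p-1$, which the differential identifies with the sheaf of locally exact forms in $F_*\omega_X$. The exact sequence $0\to V_{\rho'}\to F_*V_\rho\to V_{\rho'}\otimes B\to 0$ gives an isomorphism
\begin{equation}\label{E:conn}
H^0(X,V_{\rho'}\otimes B)\xrightarrow{\ \sim\ }\ker F.
\end{equation}
Consequently, if all composition factors of $\rho$ have defect $0$, then so does $\rho$. If $\rho$ is the permutation representation on $G/H$, then $V_\rho$ is the direct image of the structure sheaf of $Y/H$. So in this case $a(Y,\rho)=0$ exactly when $Y/H$ is ordinary.

\begin{lemma}\label{L:coh}
Let $\Pi=\pi_1(X)$ and let $M$ be a finite $\F_p[G]$-module, regarded as a $\Pi$-module by means of $Y$. Then $H^2(\Pi,M)=0$ and
$$\dim H^1(\Pi,M)\leq (g-1)\dim M+\dim M^\Pi,\qquad |Z^1(\Pi,M)|\leq |M|^g.$$
Equality holds in each if and only if $a(Y,M\otimes k)=0$.
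\end{lemma}

\begin{proof}
Let $V=V_{M\otimes k}$. We have the Artin--Schreier sequence $0\to M\to V\xrightarrow{F-1}V\to0$ of \'etale sheaves. For a $p$-linear endomorphism $F$ of $K^n$, the map $F-1$ is surjective. Its kernel has $\F_p$-dimension at most $n$, with equality if and only if $F$ is bijective. This gives the statement on $H^1$ and shows that $H^2(X,M)=0$. The group $H^2(\Pi,M)$ injects into $H^2(X,M)$, and $|Z^1|=|H^1|\,|M|/|M^\Pi|$.
\end{proof}

\subsection{Parity}

\begin{proposition}\label{P:parity}
If $\rho$ preserves a non-degenerate alternating form on $K^d$, then $a(Y,\rho)$ is even.
\end{proposition}

We will deduce this from the following lemma, which holds in every characteristic.

\begin{lemma}\label{L:parity}
Let $V$ and $E$ be vector bundles on $X$ with perfect alternating pairings $V\otimes V\to\O_X$ and $E\otimes E\to\omega_X$. Then $h^0(V\otimes E)$ is even.
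\end{lemma}

\begin{proof}
A Lagrangian subspace of the generic fiber of $V$ extends to a Lagrangian subbundle $L$, and we have an exact sequence $0\to L\to V\to L^\vee\to 0$. Locally it has splittings with Lagrangian image, and two of these differ by a symmetric map $L^\vee\to L$. So the extension class is represented by a \v Cech cocycle $e$ of symmetric maps.

Tensor the sequence with $E$. By Serre duality the connecting map is a bilinear form
$$\partial:H^0(L^\vee\otimes E)\to H^1(L\otimes E)=H^0(L^\vee\otimes E)^\vee.$$
Suppose that a section $s$ has components $s_i\in E$ in a local basis of $L^\vee$. Then $\partial(s)(s)$ is represented by the cocycle $\sum_{i,j}e_{ij}\langle s_i,s_j\rangle$. This is zero, because $(e_{ij})$ is symmetric and the pairing is alternating. Hence $\partial$ is alternating and has even rank. It follows that
$$h^0(V\otimes E)\equiv h^0(L\otimes E)+h^1(L\otimes E)\equiv \rk E\cdot\deg L+\rk L\cdot\chi(E)\pmod 2.$$
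Now $\rk E$ is even, and $\chi(E)=0$ by Serre duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:parity}]
The Cartier operator $C$ gives a pairing $B\otimes B\to\omega_X$, $(f_1,f_2)\mapsto C(f_1\,df_2)$. It is perfect, as one sees in the local basis $t,\dots,t^{p-1}$ (see \cite[\S4]{Ray82}). If $p$ is odd, then $f\,df$ is exact and the pairing is alternating. We apply \eqref{E:conn} and Lemma~\ref{L:parity} with $E=B$.

If $p=2$, then $B$ is a line bundle with $B^{\otimes2}\cong\omega_X$. For any line bundle $L$ we have $\det F_*L\cong L\otimes\det F_*\O_X=L\otimes B$. So $E=F_*B$ has rank $2$ and determinant $\omega_X$. The projection formula gives $h^0(V_{\rho'}\otimes B)=h^0(V_{\rho''}\otimes E)$, and we again apply the lemma.
\end{proof}

\section{Components of the moduli space of covers}\label{S:comp}

In this section, we set up the moduli space in which our degenerations take place. Since $p$ may divide $|G|$, this space need not be proper.

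Recall from \cite{AV02} that a (balanced) twisted curve is a stack that is a nodal curve, except that at a node it may have the local form $[\{uv=0\}/\mu_e]$. Here $p\nmid e$ and $\zeta(u,v)=(\zeta u,\zeta^{-1}v)$. By Olsson \cite{Ols07}, twisted curves of genus $g$ form a smooth algebraic stack in which the smooth curves are open and dense.

\begin{definition}
For $g\geq2$, let $\cH_g(G)$ be the stack over $k$ of pairs consisting of a twisted curve, whose coarse space is a stable curve of genus $g$, and a $G$-torsor over it. The torsor may be disconnected.
\end{definition}

This stack is algebraic, by the algebraicity of Hom-stacks \cite{HR19}. It is \'etale over the stack of twisted curves, because $G$-torsors lift uniquely to nilpotent thickenings. So $\cH_g(G)$ is smooth, and its connected components are irreducible. We simply call them \emph{components}. The $G$-torsors over $X_g$ are the geometric generic points of the components. For a component $\mathcal Z$, we write $a(\mathcal Z,\rho)$ for the defect at its generic point. Since the corank of a matrix is upper semicontinuous, $a(\mathcal Z,\rho)\leq a(Y,\rho)$ for every torsor $Y$ in $\mathcal Z$ over a smooth curve.

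We will construct some families as follows. Let $G$ act on a family $Y$ of nodal curves, freely away from the nodes. Suppose that the stabilizer of each node is a cyclic $p'$-group that preserves the two branches and acts on their tangent lines by inverse faithful characters. Then $[Y/G]$ is a twisted curve with a $G$-torsor $Y$. We obtain a family in $\cH_g(G)$ when $Y/G$ is stable of genus $g$.

\begin{definition}
Let $\mathcal Z$ be a component of $\cH_g(G)$ and $h\geq1$. Take a torsor $Y\to X$ in $\mathcal Z$, a smooth point $x$ of $X$, and a stable pointed curve $(T,t)$ of genus $h$. Identify $x$ with $t$, and extend $Y$ by the constant torsor over $T$. We write $\st^h\mathcal Z$ for the component of $\cH_{g+h}(G)$ that contains the result.
\end{definition}

This does not depend on the choices, because $\overline{\mathcal M}_{h,1}$ and the smooth locus of the universal curve over $\mathcal Z$ are irreducible. Attaching a second curve at a point of $T$ shows that $\st^{h'}\st^h\mathcal Z=\st^{h+h'}\mathcal Z$. We put $\st=\st^1$ and $\st^0\mathcal Z=\mathcal Z$. The torsors in $\st^h\mathcal Z$ are connected if and only if those in $\mathcal Z$ are.

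\begin{lemma}\label{L:selfglue}
Let $Y\to X$ be a connected torsor in $\mathcal Z$ with $X$ smooth, and let $x,y\in Y$ have distinct images in $X$. Let $Y_{x,y}$ be obtained by identifying $\sigma x$ with $\sigma y$ for every $\sigma\in G$. Then $Y_{x,y}$ lies in $\st\mathcal Z$.
\end{lemma}

\begin{proof}
Fix $x$, and let $y$ vary over the connected curve $S=Y\setminus\{\sigma x:\sigma\neq1\}$. Blow up $Y\times S$ at the points $(\sigma x,x)$. The sections $\sigma x$ and $\sigma y$ become disjoint, and we glue them in pairs. The group $G$ acts freely on the resulting family. The fiber at $y\neq x$ is $Y_{x,y}$. The fiber at $x$ is $Y$ with a nodal cubic attached at each $\sigma x$, which lies in $\st\mathcal Z$.
\end{proof}

\section{Adding a handle lowers the defect}\label{S:add}

In this section, $G$ is an arbitrary finite group.

\begin{theorem}\label{T:handle}
Let $\mathcal Z$ be a component of $\cH_g(G)$ consisting of connected torsors, and let $\rho:G\to\GL_d(k)$ be irreducible and non-trivial. Then
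$$a(\st\mathcal Z,\rho)\leq\max\big(a(\mathcal Z,\rho)-1,\,0\big).$$
\end{theorem}

Here $h^0(V_\rho)=0$, so $a(\mathcal Z,\rho)\leq(g-1)d$, and we have the following consequence.

\begin{corollary}\label{C:handle}
With the same hypotheses, $a(\st^h\mathcal Z,\rho)=0$ for all $h\geq(g-1)d$.
\end{corollary}

Let $Y\to X$ be a geometric generic point of $\mathcal Z$ and put $a=a(Y,\rho)$. We view sections of $V_\rho\otimes\omega_X$ and of $V_\rho^\vee\otimes\omega_X$ as equivariant vectors of regular $1$-forms on $Y$. Let
$$A\subset H^0(V_\rho\otimes\omega_X)\qquad\text{and}\qquad A'\subset H^0(V_\rho^\vee\otimes\omega_X)$$
be, respectively, the space $H^0(V_{\rho'}\otimes B)$ and the annihilator under Serre duality of the image of \eqref{E:F}. Both have dimension $a$. We first find points at which to attach the handle.

\begin{lemma}\label{L:nonzero}
If $a>0$, then there are $s\in A$ and $s'\in A'$ such that the section
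$$\Psi(x,y)=\sum_{i=1}^d\big(s_i(x)s'_i(y)+s'_i(x)s_i(y)\big)$$
of $\omega_Y\boxtimes\omega_Y$ on $Y\times Y$ is not zero.
\end{lemma}

\begin{proof}
Take non-zero $s\in A$ and $s'\in A'$. The linear relations among $s_1,\dots,s_d$ form a $G$-stable subspace, so by irreducibility the $s_i$ are linearly independent. The same holds for the $s_i'$. Suppose that $\Psi=0$. Then the two families span the same space, so $s'=bs$ for an invertible matrix $b$, and $\Psi=0$ says that $b+b^t=0$. By equivariance, $b$ is a $G$-invariant bilinear form.

This form is alternating. That is clear if $p$ is odd. If $p=2$, then $v\mapsto b(v,v)^{1/2}$ is an invariant linear form, which is zero because $\rho$ is irreducible and non-trivial. So Proposition~\ref{P:parity} gives $a\geq2$, and we can replace $s'$ by an element of $A'$ that is not a multiple of $bs$. An invariant form is unique up to scalars by Schur's lemma, so the new $\Psi$ is not zero.
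\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:handle}]
Choose $x,y\in Y$ with distinct images $\bar x,\bar y$ in $X$. If $a>0$, take $s,s'$ as in Lemma~\ref{L:nonzero} and require that $\Psi(x,y)\neq0$. Let $X_0$ be $X$ with $\bar x$ and $\bar y$ identified, equipped with the torsor $Y_{x,y}$. Normalization gives an exact sequence
$$0\to K^d\to H^1(X_0,V_\rho)\to H^1(X,V_\rho)\to0,$$
and likewise for $\rho'$. Since $F$ is bijective on $K^d$, the map \eqref{E:F} has the same kernel and cokernel for $X_0$ as for $X$.

\smallskip\noindent\emph{Step 1: reduction to first order.}
Let $\cX$ be the universal deformation of $X_0$, over $R=K[[t_1,\dots,t_{3g}]]$. The torsor extends uniquely to $\cX$. Its generic fiber is a torsor over a smooth curve, and lies in $\st\mathcal Z$ by Lemma~\ref{L:selfglue}. As $H^0$ vanishes on the fibers, $H^1(\cX,V_{\rho'})$ and $H^1(\cX,V_\rho)$ are free of the same rank and commute with base change. The linearization of $F$ is a square matrix $\Phi$ over $R$, of corank $a$ at the closed point. This proves the theorem if $a=0$.

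Suppose that $a>0$ and, for a contradiction, that $\Phi$ has corank $a$ at the generic point too. Since $R$ is a local domain, the cokernel of $\Phi$ is then free. So after any base change the image of $\Phi$ is a direct summand. We obtain the following for every deformation $X_\eps$ of $X_0$ over $K[\eps]$, where $\eps^2=0$:
\begin{equation}\label{E:rigid}
\text{if $\tilde\xi\in H^1(X_\eps,V_{\rho'})$ and $F\tilde\xi=\eps\delta$ with $\delta\in H^1(X_0,V_\rho)$, then $\delta\in FH^1(X_0,V_{\rho'})$.}
\end{equation}

\smallskip\noindent\emph{Step 2: smoothing the node.}
Let $u,v$ be uniformizers at $\bar x,\bar y$, and let $U=X\setminus\{\bar x,\bar y\}$. Put $Q=K((u))[\eps]\times K((v))[\eps]$, and let $\Lambda\subset Q$ be the image of the ring homomorphism
$$K[[u,v]]\to Q,\qquad \phi\mapsto\big(\phi(u,\eps/u),\,\phi(\eps/v,v)\big).$$
Then $\Lambda\cong K[[u,v]]/((uv)^2)$, with $\eps=uv$. Define a sheaf of $K[\eps]$-algebras on $X_0$ as follows. On $U$ it is $\O_U[\eps]$. On an open set containing the node, it consists of the sections of $\O_U[\eps]$ whose expansions at $\bar x$ and $\bar y$ lie in $\Lambda$. By weak approximation, reduction modulo $\eps$ maps this sheaf onto $\O_{X_0}$, and the kernel is $\eps\O_{X_0}$. So it defines a flat deformation $X_\eps$ whose complete local ring at the node is $\Lambda$.

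The lifted torsor is constant over $U[\eps]$. It is trivialized over $\Lambda$ by the point $x=y$ of $Y_{x,y}$. Since $U$ is affine, we get
\begin{equation}\label{E:adele}
H^1(X_\eps,V_\rho)=Q^d/\big(\Lambda^d+V_\rho(U)[\eps]\big),
\end{equation}
where a section over $U$ is mapped to its expansions at $x$ and $y$. The same holds for $\rho'$, and $F$ acts by raising entries to the $p$th power.

\smallskip\noindent\emph{Step 3: the computation.}
By \eqref{E:conn}, the form $s$ gives an element of $\ker F$ on $X$, and hence an element $\xi$ of $\ker F$ on $X_0$. Represent $\xi$ by $f\in K((u))^d\times K((v))^d$. Since $F\xi=0$, we can write
$$f^p=(h_x,h_y)-H,$$
where $H\in V_\rho(U)$, $h_x\in K[[u]]^d$, $h_y\in K[[v]]^d$ and $h_x(0)=h_y(0)$. The form $dH$ has expansions $dh_x$ and $dh_y$. By the definition of the connecting map \eqref{E:conn}, it equals $\pm s$.

Let $\tilde\xi$ be the class of the same vector $f$ on $X_\eps$. The vector $h_x(u)+h_y(v)-h_x(0)$ of power series gives the element
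$$(h_x,h_y)+\eps\big(h_y'(0)/u,\ h_x'(0)/v\big)$$
of $\Lambda^d$. So \eqref{E:adele} shows that $F\tilde\xi=\eps\delta$, where $\delta$ is the class of $-(h_y'(0)/u,\,h_x'(0)/v)$. Pair the image of $\delta$ in $H^1(X,V_\rho)$ with $s'$. The sum of the residues at $\bar x$ and $\bar y$ is
$$-\sum_{i=1}^d\Big(\frac{s_i'}{du}(x)\,h'_{y,i}(0)+h'_{x,i}(0)\,\frac{s_i'}{dv}(y)\Big)=\pm\frac{\Psi(x,y)}{du\,dv}\neq0.$$
But $s'$ annihilates the image of $F$. This contradicts \eqref{E:rigid}.
\end{proof}

\section{Removing handles}\label{S:remove}

The purpose of this section is to show that if a quotient of a cover has many trivial handles, then so does the cover.

\begin{definition}
A positive integer $\kappa$ is \emph{large for} a finite group $N$ if either $\kappa\geq2|N|$, or $N$ is abelian and can be generated by $\kappa$ elements.
\end{definition}

For a normal subgroup $N$ of $G$, there is an \'etale morphism $\cH_g(G)\to\cH_g(G/N)$. We write $\mathcal Z/N$ for the component that contains the image of $\mathcal Z$.

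\begin{theorem}\label{T:layer}
Let $N$ be normal in $G$, let $\kappa$ be large for $N$, and let $\mathcal Z$ be a component of $\cH_g(G)$. Suppose that $\mathcal Z/N=\st^h\mathcal Z_1$ with $h>\kappa$, and that either
\begin{enumerate}
\item $N$ is a $p'$-group, or
\item $N$ is an elementary abelian $p$-group and the generic torsor in $\mathcal Z_1$ is ordinary.
\end{enumerate}
Then $\mathcal Z=\st^{h-\kappa}\mathcal Z'$ for some component $\mathcal Z'$ of $\cH_{g-h+\kappa}(G)$.
\end{theorem}

We need three lemmas. They use the following theorem of Abramovich, Corti and Vistoli \cite[\S\S2--4]{ACV03}. For a finite group $N$, the stack of admissible $N$-covers of stable $n$-pointed curves of given genus is smooth and proper over $\Z[1/|N|]$, and the covers of smooth curves are dense in each fiber. Here an admissible cover may be disconnected and may ramify over the marked points. Elsewhere, the action of $N$ is as described in Section~\ref{S:comp}.

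\begin{lemma}\label{L:lift}
Let $N$ be normal in $G$, let $\mathcal Z$ be a component of $\cH_g(G)$, and let $\bar Y_0\to X_0$ be a torsor in $\mathcal Z/N$ over an untwisted stable curve. Suppose that $N$ is a $p'$-group, or that $N$ is an elementary abelian $p$-group and $\bar Y_0$ is ordinary. Then, after enlarging $K$, there is a nodal curve $Y_0$ in $\mathcal Z$ with $Y_0/N=\bar Y_0$. In the second case $Y_0\to X_0$ is \'etale.
\end{lemma}

\begin{proof}
Map the universal deformation ring $K[[t_1,\dots,t_{3g-3}]]$ of $X_0$ injectively to $R=K'[[\pi]]$, by sending $t_i$ to $c_i\pi$. Here $K'$ is algebraically closed and the $c_i\in K'$ are algebraically independent over $K$. We obtain a $G/N$-torsor $\bar\cY\to\cX$ over $R$ whose generic fiber lies over the generic point of $\mathcal Z/N$. That point is the image of the generic point of $\mathcal Z$. So after a finite extension of $R$, there is a torsor $Y_\eta\to X_\eta$ in $\mathcal Z$ with $Y_\eta/N=\bar Y_\eta$.

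If $N$ is a $p'$-group, then by properness the $N$-torsor $Y_\eta\to\bar Y_\eta$ extends, after a finite extension of $R$, to an admissible cover $\cY\to\bar\cY$.

In the second case, consider the specialization map
$$H^1(\bar Y_0,\F_p)=H^1(\bar\cY,\F_p)\to H^1(\bar Y_{\bar\eta},\F_p).$$
It is injective, because specialization is surjective on the fundamental group of each connected component \cite[X.2]{SGA1}. As $\bar Y_0$ is ordinary, the source has dimension $h^1(\O_{\bar Y_0})=h^1(\O_{\bar Y_\eta})$, which bounds the dimension of the target. So the map is bijective. Hence $Y_\eta\to\bar Y_\eta$ extends, after a finite extension of $R$, to an \'etale $N$-torsor $\cY\to\bar\cY$.

In both cases $\cY$ is normal, so it is the normalization of $\cX$ in $Y_\eta$, and the action of $G$ extends to it. All stabilizers lie in $N$, because $G/N$ acts freely on $\bar\cY$. Thus $\cY$ is a family in $\cH_g(G)$, and we take its special fiber.
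\end{proof}

The next lemma is topological. The pigeonhole argument is that of \cite[Section 6]{DT06}.

\begin{lemma}\label{L:top}
Let $\Sigma$ be a closed oriented surface of genus $h$ with one point removed, and let $\kappa<h$ be large for $N$. Every principal $N$-bundle on $\Sigma$ is trivial over some subsurface of genus $h-\kappa$ with one boundary circle.
\end{lemma}

\begin{proof}
Suppose that $N$ is abelian with $\kappa$ generators. The monodromy $H_1(\Sigma,\Z)\to N$ lifts to a map to $\Z^\kappa$, which is given by intersection with classes $v_1,\dots,v_\kappa$. Integral symplectic groups are transitive on primitive vectors. So, by induction on $i$, there is a symplectic basis for which each $v_i$ lies in the span of the first $i$ pairs. Every symplectic basis is represented by a standard system of curves, and we take the last $h-\kappa$ handles.

Now let $m=|N|$ and $\kappa\geq2m$. It suffices to find a one-holed torus over which the bundle is trivial whenever $h>2m$. Indeed, we can then replace this torus by a disc and repeat, and finally join the $h-\kappa$ disjoint tori by bands.

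Cut $\Sigma$ along $m$ disjoint curves whose union is non-separating. Take a planar subsurface containing one of the two boundary circles from each curve, with standard generators $x_1,\dots,x_m$ around these circles. Two of the $m+1$ elements $1,\,x_1,\,x_1x_2,\dots,\,x_1\cdots x_m$ have the same image in $N$. So some $x_i\cdots x_j$ has trivial monodromy, and it is represented by a non-separating simple closed curve. Cut along this curve, cap off with discs, extend the bundle, and repeat. As $h>2m$, we find $m$ disjoint curves with trivial monodromy whose union is non-separating.

These curves are the meridians of a subsurface $\Sigma'$ of genus $m$ with one boundary circle. The monodromy on $\Sigma'$ factors through the fundamental group of the corresponding handlebody, which is free on the longitudes $b_1,\dots,b_m$. As before, some $b_i\cdots b_j$ has trivial monodromy, and this element belongs to a basis. Every automorphism of the free group is induced by a homeomorphism of the handlebody fixing a disc in its boundary \cite{Gri64}. So we may assume that $b_1$ has trivial monodromy, and then the bundle is trivial over the first handle.
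\end{proof}

\begin{definition}
Let $h\geq2$. If $N$ is a $p'$-group, let $\cB_h(N)$ be the stack over $k$ of admissible $N$-covers $W\to T$ of stable pointed curves $(T,t)$ of genus $h$, together with a point $w\in W$ over $t$. If $N$ is a non-trivial elementary abelian $p$-group, let $\cB_h(N)$ be the stack of $N$-torsors $W\to T$ over stable curves of genus $h$, together with a smooth point $w\in W$. In this case we write $t$ for the image of $w$.
\end{definition}

\begin{lemma}\label{L:tail}
Let $\kappa<h$ be large for $N$. Every connected component of $\cB_h(N)$ contains a point at which $T$ is the union of curves $T_1$ and $T_2$ meeting in a single node, $T_2$ has genus $h-\kappa$, the point $t$ lies on $T_1$, and $W$ is the trivial torsor over $T_2$.
\end{lemma}

\begin{proof}
Remembering only $t$ in place of $w$ is a finite \'etale map, so we may ignore $w$.

Suppose that $N$ is a $p'$-group. Let $\cA_h$ be the stack of admissible $N$-covers of one-pointed curves of genus $h$, over the Witt ring of $k$. Embed this ring in $\C$. Since $\cA_h$ is smooth and proper, each of its connected components has connected non-empty fibers over $k$ and over $\C$. Let $\cD$ parametrize a cover of a smooth curve $(T_1,t)$ in $\cA_\kappa$, a point of $T_1\setminus\{t\}$, and a smooth pointed curve $T_2$ of genus $h-\kappa$. It is smooth, with geometrically connected fibers, over a fiberwise dense open substack of $\cA_\kappa$. So every connected component of $\cD$ has a $k$-point. Extending the cover trivially over $T_2$ gives a morphism $\cD\to\cA_h$. Over $\C$ its image meets every connected component, as we see by pinching the boundary of the subsurface in Lemma~\ref{L:top}. Hence the same is true over $k$.

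Suppose now that $N$ is an elementary abelian $p$-group, written additively. The smooth locus of the universal curve over the untwisted part of a component of $\cH_h(N)$ is irreducible, so we may ignore $t$ as well. An irreducible rational curve with $h$ nodes is ordinary. By Lemma~\ref{L:lift} with $G=N$, every component contains a torsor over such a curve. This torsor is obtained from the trivial torsor on $\mathbb P^1$ by gluing over $h$ ordered pairs of points, using elements $m_1,\dots,m_h\in N$. Its component depends only on $(m_1,\dots,m_h)$, and is unchanged by permutations and sign changes.

Take two rational curves meeting in three points, with $h-2$ further nodes on the first curve. Glue trivial torsors using $0,m_1,m_2$ at the three points and $m_3,\dots,m_h$ at the other nodes. Smoothing the first of the three points gives the tuple $(m_1,m_2,m_3,\dots)$, and smoothing the second gives $(-m_1,m_2-m_1,m_3,\dots)$. So the component is unchanged by the action of $\GL_h(\Z)$, and we can arrange that $m_i=0$ for $i>\kappa$. Finally, let the last $h-\kappa$ pairs of points move onto a new rational component, and call that component $T_2$.
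\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{T:layer}]
Let $\bar Y_1\to X_1$ be a geometric generic point of $\mathcal Z_1$. Attach a smooth ordinary curve $T$ of genus $h$ to $X_1$, and extend the torsor trivially over $T$. We get a torsor $\bar Y_0$ in $\mathcal Z/N$, which is ordinary in case (2). Let $Y_0$ be given by Lemma~\ref{L:lift}.

Let $Y_1$ be the part of $Y_0$ over $X_1$, and let $W$ be the preimage in $Y_0$ of one of the copies of $T$ in $\bar Y_0$. Then $W$ is an $N$-cover of $T$, and the part of $Y_0$ over $T$ is $G\times^NW$. Choose a node of $Y_0$ joining $y_1\in Y_1$ to $w\in W$. Then $Y_0$ is obtained from $Y_1$ and $G\times^NW$ by identifying $\sigma y_1$ with $\sigma w$ for all $\sigma\in G$.

Keep $(Y_1,y_1)$ fixed, and let $(W,w)$ vary over its connected component of $\cB_h(N)_K$. The stabilizer of $w$, and the character by which it acts on the tangent line, are constant. So the same identifications give a connected family in $\cH_g(G)$, which lies in $\mathcal Z$. By Lemma~\ref{L:tail}, it contains a torsor over a twisted curve $X_1\cup T_1\cup T_2$ that is trivial over $T_2$. We take $\mathcal Z'$ to be the component containing its restriction to $X_1\cup T_1$.
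\end{proof}

\section{Ordinarity of \texorpdfstring{$p$}{p}-solvable covers}\label{S:ord}

In this section, we prove Theorem~\ref{T:ord}. We begin with a bound in terms of the order of the group. The two parts of the next statement are proved together, since each is needed for the other.

\begin{proposition}\label{P:order}
Let $G$ be $p$-solvable of order at most $n$.
\begin{enumerate}
\item If $g\geq c(n)$, then every component of $\cH_g(G)$ is of the form $\st^{g-c(n)}\mathcal Z'$.
\item If $g\geq(n+1)c(n)$, then every $G$-torsor over $X_g$ is ordinary.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that (1), for all groups of order at most $n$, implies (2). Replacing $G$ by a subgroup, we may assume that the torsor is connected. A non-trivial irreducible representation of $G$ has dimension at most $n$, and $g-c(n)\geq nc(n)$. So its defect is $0$, by (1) and Corollary~\ref{C:handle}. The trivial representation has defect $0$ because $X_g$ is ordinary. Hence the regular representation has defect $0$, which is (2).

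We prove (1) by induction on $n$. If $G$ is trivial, there is only one component. Otherwise let $N$ be a minimal normal subgroup, so that $|G/N|\leq m=\lfloor n/2\rfloor$. Put $e=(m+1)c(m)$ and $\kappa=2n$. Since $m+1\leq n$ and $c(m)\geq2$, we have
$$e+\kappa\leq 2n\,c(m)\leq c(n).$$
Let $\mathcal Z$ be a component of $\cH_g(G)$, where we may assume $g>c(n)$. By (1) for $m$, we have $\mathcal Z/N=\st^{g-e}\mathcal Z_1$ with $\mathcal Z_1$ a component of $\cH_e(G/N)$. By (2) for $m$, the generic torsor in $\mathcal Z_1$ is ordinary. So Theorem~\ref{T:layer} applies, and $\mathcal Z$ is obtained by adding handles to a component in genus $e+\kappa\leq c(n)$.
\end{proof}

\begin{theorem}\label{T:defect}
Let $g\geq g_0(r)$, and let $\rho$ be a representation of $\Pi_g$ over $k$ with $p$-solvable image, all of whose composition factors have dimension at most $r$. Then $\rho$ has defect $0$.
\end{theorem}

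\begin{proof}
We may assume that $\rho$ is irreducible and non-trivial. Let $G$ be its image, and let $\mathcal Z$ be the component of the corresponding connected $G$-torsor. The Fong--Swan theorem \cite[\S16.3]{Ser77} says that a simple module in characteristic $p$ for a $p$-solvable group lifts to characteristic $0$. A lift of the faithful module $\rho$ is faithful, so $G$ embeds in $\GL_r(\C)$. Hence $G$ has an abelian normal subgroup $N$ of index at most $J(r)$, and $N$ is generated by $r$ elements. The Sylow $p$-subgroup of $N$ is normal in $G$, so it acts trivially on a simple $k[G]$-module. Thus $N$ is a $p'$-group.

Put $c=c(J(r))$. Proposition~\ref{P:order} gives $\mathcal Z/N=\st^{g-c}\mathcal Z_1$. Theorem~\ref{T:layer} with $\kappa=r$ then gives $\mathcal Z=\st^{g-c-r}\mathcal Z'$, with $\mathcal Z'$ in genus $c+r$. By \eqref{E:g0} we have $g-c-r\geq r(c+r)$, and we apply Corollary~\ref{C:handle}.
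\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ord}]
For (2) and (3), apply Theorem~\ref{T:defect} to the permutation representation of the cover. In (3), note that one of its composition factors is trivial. For (1), realize $\rho$ on a vector space $M$ over a finite field $\F_q$. Then $M\otimes_{\F_p}k$ is a sum of Frobenius twists of $\rho$, so it has defect $0$. Lemma~\ref{L:coh} gives $\dim_{\F_q}H^1(\Pi_g,M)=(g-1)d$.
\end{proof}

\section{The number of covers}\label{S:count}

In this section, we prove Theorem~\ref{T:count} and then give some examples. To carry out an induction, we need a version of the theorem that is twisted by a central character.

\subsection{A twisted count}
Choose a lift of $X_g$ to characteristic $0$. By \cite[X.2--3]{SGA1}, we get a surjection from the profinite completion of
$$\Gamma_g=\langle\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\mid[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\rangle$$
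to $\Pi_g$. Moreover, every open subgroup of $\Pi_g$ has the same maximal prime-to-$p$ quotient as its preimage. Applying this to the kernel of a map to $G/N$, we obtain the following for a normal $p'$-subgroup $N$ of $G$:
\begin{equation}\label{E:tame}
\text{a homomorphism $\Gamma_g\to G$ factors through $\Pi_g$ if its composite with $G\to G/N$ does.}
\end{equation}
We identify the roots of unity in $k$ with the complex roots of unity of order prime to $p$, and so identify complex and Brauer characters of $p'$-groups. Our convention is $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}
Let $Z$ be a central $p'$-subgroup of $G$ and $\lambda:Z\to\C^\times$ a character. For $f:\Pi_g\to G/Z$, choose lifts $a_i,b_i\in G$ of $f(\alpha_i),f(\beta_i)$ and put $o(f)=\prod_i[a_i,b_i]\in Z$. This does not depend on the lifts. Define
$$D(G,Z,\lambda)=\frac1{|G/Z|}\sum_{f\in\Hom(\Pi_g,G/Z)}\lambda(o(f)).$$
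Let $\IBr(G\mid\lambda)$ be the set of irreducible Brauer characters of $G$ lying over $\lambda$. For a positive rational number $m$, put $w(m)=m_p^{g-1}m_{p'}^{2g-2}$.
\end{definition}

\begin{theorem}\label{T:twisted}
If $G/Z$ is $p$-solvable, $r(G/Z)\leq r$ and $g\geq g_0(r)$, then
$$D(G,Z,\lambda)=\sum_{\varphi\in\IBr(G\mid\lambda)}w\left(\frac{|G/Z|}{\varphi(1)}\right).$$
\end{theorem}

Theorem~\ref{T:count} is the case $Z=1$.

We recall the Clifford theory behind Fong's reduction (see \cite[Chapter 8]{Nav98}). Let $N$ be a normal $p'$-subgroup of $G$, and let $\Theta:N\to\GL_d(\C)$ be irreducible with character $\theta$. Let $G_\theta$ be the stabilizer of $\theta$ in $G$, and put
$$\widehat G_\theta=\{(\sigma,S)\in G_\theta\times\GL_d(\C):\ S\Theta(n)S^{-1}=\Theta(\sigma n\sigma^{-1})\text{ for all }n\in N,\ (\det S)^{|N|}=1\}.$$
This is a central extension of $G_\theta$ by the $p'$-group $Z_\theta=\mu_{d|N|}$. It contains $N$ as the normal subgroup of pairs $(n,\Theta(n))$. Put $G_\theta^*=\widehat G_\theta/N$, so that $G_\theta^*/Z_\theta=G_\theta/N$, and let $\lambda_\theta(\zeta)=\zeta^{-1}$ for $\zeta\in Z_\theta$.

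Given a simple $k[G^*_\theta]$-module over $\lambda_\theta$, tensor it with the reduction mod $p$ of the representation $(\sigma,S)\mapsto S$. The result is a $k[G_\theta]$-module, which we induce to $G$. This gives a bijection $\psi\mapsto\varphi$ from $\IBr(G_\theta^*\mid\lambda_\theta)$ to the set of $\varphi\in\IBr(G)$ lying over $\theta$, and
\begin{equation}\label{E:clifford}
\varphi(1)=[G:G_\theta]\,\theta(1)\,\psi(1).
\end{equation}
Each such $\varphi$ lies over exactly $[G:G_\theta]$ characters of $N$, namely the conjugates of $\theta$.

The following lemma is essentially Turaev's count of lifts \cite{Tur09}. We include a proof.

\begin{lemma}\label{L:avg}
Let $\bar f:\Pi_g\to G/N$ be a homomorphism. As $a_i$ and $b_i$ run over the cosets $\bar f(\alpha_i)$ and $\bar f(\beta_i)$, the average of $\theta(\prod_i[a_i,b_i])$ is $0$ unless $\bar f$ has image in $G_\theta/N$. In that case the average is $\theta(1)^{1-2g}\lambda_\theta(o(\bar f))$, where $o(\bar f)\in Z_\theta$ is computed in $G_\theta^*$.
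\end{lemma}

\begin{proof}
Let $c_i\in\C[G]$ be the average of $[a_i,b_i]$. It commutes with $N$, and so with the central idempotent $e_\theta$ of $\C[N]$. For fixed $b_i$, the average of $a_ib_ia_i^{-1}$ also commutes with $N$. If $b_i$ does not fix $\theta$, then $e_\theta b_i^{-1}e_\theta=0$, and hence $c_ie_\theta=e_\theta c_ie_\theta=0$. The same argument, averaging $b_ia_i^{-1}b_i^{-1}$ first, applies if $a_i$ does not fix $\theta$. The average we want is $\theta(c_1\cdots c_ge_\theta)$, so this proves the first statement.

Now suppose that the image of $\bar f$ fixes $\theta$. Lift the cosets to cosets of $N$ in $\widehat G_\theta$, with elements $(a_i,S_i)$ and $(b_i,T_i)$. By the definition of $o(\bar f)$, we have
$$\Theta\Big(\prod_i[a_i,b_i]\Big)=\lambda_\theta(o(\bar f))\prod_i[S_i,T_i].$$
By Schur's lemma, the average of $[S_i,T_i]$ over $S_i$ is $d^{-1}\tr(T_i)T_i^{-1}$. By the orthogonality relations for $\Theta$, the average of this over $T_i$ is the scalar $d^{-2}$. We multiply over $i$ and take the trace.
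\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:twisted}]
We use induction on $|G/Z|$, noting that the hypotheses pass to subquotients of $G/Z$. If $G=Z$, both sides are $1$. Otherwise, let $N/Z$ be a minimal normal subgroup of $G/Z$.

Suppose that $N/Z$ is an elementary abelian $p$-group. Then $N=Z\times M$, where $M$ is a normal $p$-subgroup of $G$. Let $\bar f:\Pi_g\to G/N$ be any homomorphism. It makes $M$ a $\Pi_g$-module, and the composition factors of $M\otimes k$ have dimension at most $r$. By Theorem~\ref{T:defect} and Lemma~\ref{L:coh}, we have $H^2(\Pi_g,M)=0$ and $|Z^1(\Pi_g,M)|=|M|^g$. So $\bar f$ has exactly $|M|^g$ lifts $f$ to $G/Z$. Identifying $Z$ with its image in $G/M$, we have $o(f)=o(\bar f)$ for each of them. Therefore
$$D(G,Z,\lambda)=|M|^{g-1}D(G/M,Z,\lambda).$$
The group $M$ acts trivially on every simple $k[G]$-module, and $w(|M|)=|M|^{g-1}$. So the result follows by induction.

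Now suppose that $N$ is a $p'$-group, and put $m=[N:Z]$. The function on $N$ that equals $\lambda$ on $Z$ and $0$ elsewhere is $m^{-1}\sum_\theta\theta(1)\theta$, where $\theta$ runs over the irreducible characters of $N$ lying over $\lambda$. By \eqref{E:tame}, the lifts to $G/Z$ of a homomorphism $\bar f:\Pi_g\to G/N$ are given by those of the $|N|^{2g}$ tuples in Lemma~\ref{L:avg} for which $\prod_i[a_i,b_i]\in Z$. Each lift arises from $|Z|^{2g}$ tuples. So the lemma gives
$$\sum_f\lambda(o(f))=m^{2g-1}\sum_\theta\theta(1)^{2-2g}\,|G_\theta/N|\,D(G_\theta^*,Z_\theta,\lambda_\theta).$$
We divide by $|G/Z|$ and apply the inductive hypothesis. Since $m/\theta(1)$ is prime to $p$, we obtain
$$D(G,Z,\lambda)=\sum_\theta\frac1{[G:G_\theta]}\sum_{\psi\in\IBr(G_\theta^*\mid\lambda_\theta)}w\left(\frac{m\,|G_\theta/N|}{\theta(1)\psi(1)}\right).$$
By \eqref{E:clifford}, the argument of $w$ is $|G/Z|/\varphi(1)$. Each $\varphi\in\IBr(G\mid\lambda)$ occurs for exactly $[G:G_\theta]$ characters $\theta$, and the theorem follows.
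\end{proof}

\subsection{Examples}

\begin{example}[The two known cases]
If $G$ is a $p'$-group, then Theorem~\ref{T:count} is the Frobenius--Mednykh formula. If $G$ is a $p$-group, then the only irreducible Brauer character is trivial, and we get $|\Hom(\Pi_g,G)|=|G|^g$. These agree with the theorems of Grothendieck and Shafarevich, which hold in every genus.
\end{example}

\begin{example}[Covers of degree $4$]
The irreducible Brauer characters of $S_4$ have degrees $1,2$ when $p=2$, and degrees $1,1,3,3$ when $p=3$. So for $g\geq g_0(3)$ we have
$$|\Hom(\Pi_g,S_4)|=\begin{cases}24\,(72^{g-1}+36^{g-1})&\text{if }p=2,\\ 48\,(192^{g-1}+64^{g-1})&\text{if }p=3.\end{cases}$$
In this range, every \'etale cover of $X_g$ of degree $4$ is ordinary, in every characteristic.
\end{example}

\begin{remark}
A lower bound on the genus is also necessary in Theorem~\ref{T:count}. Fix $g\geq2$, and let $H$ be the group of one of Raynaud's non-ordinary Galois covers of $X_g$ of degree prime to $p$. Put $M=\F_p[H]$ and $G=M\rtimes H$. By Lemma~\ref{L:coh}, we have $|\Hom(\Pi_g,G)|<|M|^g\,|\Hom(\Pi_g,H)|$. The right side is the value that the formula would give for $G$.
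\end{remark}

\end{document}
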